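\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Toric multiplier ideals without resolutions]
{Multiplier ideals on toric varieties without resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof of Blickle's formula for the multiplier ideal of a monomial
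ideal on a toric pair is presented. It needs no fans, no torus action and no
resolution of singularities. The formulas for the multiplier module and the
test ideal are also derived from the definitions.
\end{abstract}

\maketitle

\section{Introduction and results}

This note gives an elementary proof of Blickle's extension \cite{Bli} of
Howald's formula \cite{How} to singular toric varieties. For a monomial ideal
$\fa\subseteq k[x_1,\ldots,x_n]$, Howald found that
\[
  \Jj(\fa^c)=\langle\, x^m \mid m+(1,\ldots,1)\in \Int(c\Newt(\fa))\,\rangle .
\]
The \emph{Newton polyhedron} $\Newt(\fa)$ is the convex hull of the exponents
of the monomials in $\fa$, and $\Int$ denotes the interior. From now on $k$ is
any field, $X=\Spec R$ is a normal affine toric variety over $k$ with lattice
of exponents $M\cong\ZZ^n$, the ideal $\fa\subseteq R$ is nonzero and monomial,
and $c>0$ is real. Angle brackets denote the $k$-linear span.

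\subsection{The multiplier ideal of a pair}
By a \emph{model} I mean a proper birational morphism $\mu\colon Y\to X$ such
that $\fa\Oo_Y=\Oo_Y(-A)$ is invertible and the variety $Y$ is normal and
smooth in codimension one. (For perfect $k$, normality implies the last
condition.) Every log resolution of $\fa$ is a model, and so is the normalized
blowup of $\fa$. On both $X$ and $Y$, take as canonical divisor the divisor of
the rational form
\[
  \theta=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}.
\]
Let $\Delta$ be a torus invariant $\QQ$-divisor on $X$, not necessarily
effective, for which $K_X+\Delta$ is $\QQ$-Cartier.

\begin{definition}\label{def.ideal}
The \emph{multiplier ideal} computed on the model $\mu$ is the fractional ideal
\[
  \Jj((X,\Delta),\fa^c)
  =\mu_*\Oo_Y\bigl(K_Y-\floor{\mu^*(K_X+\Delta)+cA}\bigr).
\]
\end{definition}

When $\mu$ is a log resolution of $\fa$ and of the pair, this is the usual
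definition \cite[9.3.F]{Laz}. An invariant Cartier divisor on $X$ is the
divisor of a monomial \cite[\S3.3]{Ful}, so we may write
$K_X+\Delta=-\dv x^w$ with $w\in M_\QQ$.

\begin{theorem}\label{thm.ideal}
On every model, and in particular on every log resolution,
\[
  \Jj((X,\Delta),\fa^c)
  =\langle\, x^m \mid m\in M,\ m+w\in\Int(c\Newt(\fa))\,\rangle .
\]
\end{theorem}

For log resolutions this is \cite[Theorem 1]{Bli}, with two adjustments to the
printed statement. First, $w$ is introduced there with the opposite sign. The
sign above is the one that gives Howald's formula and that is used in the
Corollary of \cite{Bli}. Second, only monomials of $R$ are listed there. This
makes no difference for effective $\Delta$, and in general it amounts to
intersecting both sides with $R$.

The standard approach, followed in \cite{Bli} and \cite[\S3]{BL} (see also
\cite[\S11.3]{CLS}), is to compute on a toric log resolution. One has to
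construct such a resolution, know that the multiplier ideal is independent of
the resolution, and use the torus action to reduce to monomials. In \cite{Bli}
the computation then draws on the rationality of toric singularities and on the
integral closure of monomial ideals. None of these five steps occurs below. One
inclusion holds because $\theta$ has at most simple poles. The other holds
because each facet of $\Newt(\fa)$ gives a divisor along which $\theta$ does
have a pole. The deepest fact used is the valuative criterion of properness.
That the ideal is monomial and independent of $\mu$ is part of the conclusion.

Neither of the two observations is new in itself. The first is the classical
computation behind the log canonicity of toric pairs, cf.\
\cite[Proposition 3.7]{Kol}. The second is a form of the correspondence between
facets and Rees valuations. The closest earlier arguments are the valuative
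proofs of Howald's formula by H\"ubl and Swanson \cite{HS}, for adjoint ideals
in regular rings, and by Jonsson and Musta\c{t}\u{a} \cite[\S8]{JM}, on affine
space. The point here is that, once orders are measured against $\theta$, the
singularities of $X$ and the geometry of $Y$ in codimension two play no role.
That only the Rees divisors contribute was noted by Thompson \cite[\S3]{Tho} as
a consequence of the formula. Over $\mathbb{C}$ there are also analytic proofs:
see \cite{MZ,Gue} for affine space and \cite{Seo} for pairs. They reach
Definition~\ref{def.ideal} through the comparison of analytic and algebraic
multiplier ideals.

\subsection{The multiplier module}
On a model $\mu$, the \emph{multiplier module} is
$\Jj_\omega(\fa^c)=\mu_*\Oo_Y(K_Y-\floor{cA})$, a submodule of
$\omega_X=\Oo_X(K_X)$. Its formula \cite[Theorem 2]{Bli} will need no separate
argument.

\begin{theorem}\label{thm.module}
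On every model,
$\Jj_\omega(\fa^c)=\langle\, x^m\mid m\in M\cap\Int(c\Newt(\fa))\,\rangle$.
\end{theorem}

\subsection{Test ideals in positive characteristic}
Blickle also computes the test ideal $\tau(\fa^c)$ of Hara and Yoshida
\cite{HY} with no $\QQ$-Gorenstein hypothesis. The last section, which is
independent of the proof of Theorem~\ref{thm.ideal}, recalls this formula
(Theorem~\ref{thm.test}) and proves it without injective hulls or the theory of
test elements.

\section{Toric setup}

The notation is that of \cite{Ful}. Let $N$ be the lattice dual to $M$, with
pairing $(\cdot,\cdot)$. Then $R=k[\sigma^\vee\cap M]$ for a strongly convex
rational polyhedral cone $\sigma\subseteq N_\RR$, and $T=\Spec k[M]$ is the
open torus of $X$. The \emph{exponents} of a Laurent polynomial
$\sum\lambda_mx^m$ are the $m$ with $\lambda_m\neq0$.

The set $\Newt(\fa)$ is the sum of $\sigma^\vee$ and the convex hull of the
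exponents of finitely many monomial generators of $\fa$. It is therefore an
$n$-dimensional rational polyhedron, and the inner normals of its facets lie in
$\sigma$. Fix a model $\mu\colon Y\to X$.

\subsection{Divisors}
Any prime divisor $E$ on $Y$ determines a vector $v_E\in N$ by the rule
$(m,v_E)=\ord_Ex^m$. Since the elements of $R$ are regular on $Y$, we have
$v_E\in\sigma$.

\begin{lemma}\label{lem.pole}
For every prime divisor $E$ on $Y$ one has $\ord_E\theta\geq-1$. If $v_E=0$,
then $\ord_E\theta\geq0$.
\end{lemma}

\begin{proof}
Write $x_i=t^{\nu_i}u_i$, where $t$ is a uniformizer and the $u_i$ are units of
$\Oo_{Y,E}$. Then $dx_i/x_i=\nu_i\,dt/t+du_i/u_i$, and $du_i/u_i$ is regular at
the generic point of $E$. In each nonzero term of the wedge product, $dt/t$
occurs at most once. If $v_E=(\nu_1,\ldots,\nu_n)$ is zero, it does not occur
at all.
\end{proof}

\subsection{Facets}
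Although $Y$ need not be toric, it contains a divisor for each facet of the
Newton polyhedron.

\begin{lemma}\label{lem.facet}
Let $v\in N$ be the primitive inner normal of a facet $F$ of $\Newt(\fa)$.
There is a prime divisor $E$ on $Y$ such that $\ord_E\theta=-1$ and, for all
nonzero $f\in k[M]$,
\[
  \ord_Ef=\min\{\,(m,v)\mid m\text{ is an exponent of }f\,\}.
\]
\end{lemma}

\begin{proof}
Choose the basis of $M$ so that $(m,v)=m_1$. This changes $\theta$ at most by a
sign. The order of vanishing along $x_1=0$ visibly has both properties, so it
suffices to show that its valuation ring $V=k[x_1,\ldots,x_n]_{(x_1)}$ is the
local ring of a prime divisor on $Y$.

Since $R\subseteq V$ and $\mu$ is proper, $V$ dominates $\Oo_{Y,\eta}$ for some
point $\eta\in Y$, which is not the generic point. Let $g$ generate
$\fa\Oo_{Y,\eta}$, and pick affinely independent $a_1,\ldots,a_n\in F\cap M$
with $x^{a_j}\in\fa$. Each $x^{a_j}$ generates $\fa V=gV$. Thus
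$x^{a_j}/g\in\Oo_{Y,\eta}$ is a unit in $V$, hence in $\Oo_{Y,\eta}$, and so
$x^{a_2-a_1},\ldots,x^{a_n-a_1}$ lie in $\Oo_{Y,\eta}$. These are Laurent
monomials in $x_2,\ldots,x_n$ with linearly independent exponents. They are
therefore algebraically independent in the residue field $k(x_2,\ldots,x_n)$ of
$V$, and hence in its subfield $k(\eta)$. It follows that $\eta$ has
codimension one. Now $\Oo_{Y,\eta}\subseteq V$ are discrete valuation rings of
the same field, so they are equal.
\end{proof}

\section{Proofs of Theorems 1 \& 2}

\begin{proof}[Proof of Theorem \ref{thm.ideal}]
Write $\Jj=\Jj((X,\Delta),\fa^c)$ and $P=c\Newt(\fa)-w$, and put
$h(v)=\min_{y\in P}(y,v)$ for $v\in\sigma$. The coefficient of a prime divisor
$E$ in $\mu^*(K_X+\Delta)+cA$ is
\[
  -(w,v_E)+c\min_{x^a\in\fa}(a,v_E)=h(v_E).
\]
An integer $\ell$ satisfies $\ell\geq\floor{r}$ exactly when $\ell+1>r$. So for
a nonzero rational function $f$, Definition~\ref{def.ideal} reads
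\begin{equation}\label{eq.crit}
  f\in\Jj\iff \ord_Ef+(\ord_E\theta+1)>h(v_E)\quad\text{for all }E.
\end{equation}

Let $f=x^m$ with $m\in\Int P$. If $v_E\neq0$, then $\ord_Ef=(m,v_E)>h(v_E)$,
and $\ord_E\theta+1\geq0$ by Lemma~\ref{lem.pole}. If $v_E=0$, then
$\ord_Ef=0=h(v_E)$, and $\ord_E\theta+1>0$ by the same lemma. Hence
$x^m\in\Jj$.

Conversely, let $0\neq f\in\Jj$. The strict transform $E$ of any prime divisor
of $T$ has $v_E=0$ and $\ord_E\theta=0$. By \eqref{eq.crit}, $f$ has no pole on
$T$, so it is a Laurent polynomial. Let $v$ be the primitive inner normal of a
facet of $P$, or equivalently of $\Newt(\fa)$. For the divisor of
Lemma~\ref{lem.facet}, inequality \eqref{eq.crit} says that $(m,v)>h(v)$ for
every exponent $m$ of $f$. These strict facet inequalities define $\Int P$, so
all exponents of $f$ lie in $\Int P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.module}]
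Apply Theorem~\ref{thm.ideal} with $\Delta=-K_X$ and $w=0$.
\end{proof}

\section{The formula for the test ideal}

Let $k$ have characteristic $p>0$, and let $q$ range over the powers of $p$.
For an ideal $I\subseteq R$, the ideal $I^{[q]}$ is generated by the $q$th
powers of the elements of $I$. Following \cite{HY}, one writes
$z\in I^{*\fa^c}$ for $z\in R$ if some nonzero $d\in R$ satisfies
$d\cdot z^q\fa^{\ceil{cq}}\subseteq I^{[q]}$ for all large $q$. (The proof below
is unchanged if this is required for all $q$.) The \emph{test ideal}
$\tau(\fa^c)$ consists of the $f\in R$ with $fI^{*\fa^c}\subseteq I$ for every
$I$. Let $v_1,\ldots,v_s$ be the primitive generators of the rays of $\sigma$.

\begin{theorem}[{\cite[Theorem 3]{Bli}}]\label{thm.test}
The ideal $\tau(\fa^c)$ is spanned by the monomials $x^m$ for which there is
$w\in M_\RR$ with $m+w\in\Int(c\Newt(\fa))$ and $(w,v_i)\leq1$ for all $i$.
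\end{theorem}

The first half of the proof isolates a monomial by a twist of the standard
Frobenius splitting, a device found in the work of Hsiao, Schwede and Zhang
\cite[\S3]{HSZ}. The second half exhibits an explicit ideal $I$.

\begin{proof}
Call $m\in M$ \emph{good} if some $y\in c\Newt(\fa)$ satisfies $(y-m,v_i)<1$
for all $i$. This is equivalent to the condition in the theorem, through the
relation $m+w=y+\rho$ with $\rho\in\Int\sigma^\vee$ small. A good $m$ has
$(m,v_i)>-1$ for all $i$, so $x^m\in R$.

Suppose that $m$ is good. Write $y=\sum c_ja_j$ with $x^{a_j}\in\fa$,
$c_j\geq0$ and $\sum c_j=c$, and put $a(q)=\sum\ceil{qc_j}a_j$. Then
$x^{a(q)}\in\fa^{\ceil{cq}}$ and $a(q)/q\to y$. Let $z\in I^{*\fa^c}$, and
scale the corresponding $d$ so that one of its monomials $x^b$ has coefficient
$1$. Choose a $k^q$-linear map $\pi\colon k\to k^q$ with $\pi(1)=1$, and define
an additive map $\psi\colon k[M]\to k[M]$ by
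\[
  \psi(\lambda x^u)=
  \begin{cases}
    \pi(\lambda)^{1/q}\,x^{m+(u-a(q)-b)/q} & \text{if } u-a(q)-b\in qM,\\
    0 & \text{otherwise.}
  \end{cases}
\]
It satisfies $\psi(g^qf)=g\psi(f)$. Take $q$ large. Then
$((a(q)+b)/q-m,v_i)<1$ for all $i$, so for $u\in\sigma^\vee$ the exponent in
the first case pairs with each $v_i$ to an integer greater than $-1$. Hence
$\psi(R)\subseteq R$, and consequently $\psi(I^{[q]})\subseteq I$. Moreover the
exponents of $d$ are distinct modulo $qM$, so $\psi(d\cdot x^{a(q)})=x^m$. We
obtain $x^mz=\psi(d\cdot z^qx^{a(q)})\in I$, which proves $x^m\in\tau(\fa^c)$.

Now suppose that $f\in R$ has an exponent $m$ which is not good. For each $i$
choose $e_i\in M$ with
\[
  (e_i,v_i)=1\qquad\text{and}\qquad (m+e_i,v_j)\leq0\quad\text{for }j\neq i.
\]
To do so, solve the first condition and subtract a large multiple of a lattice
point in the relative interior of $\sigma^\vee\cap v_i^\perp$. Take $b\in M$
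such that $b-m$ and all the $b+e_i$ lie in $\sigma^\vee$, and set
\[
  z=x^{b-m},\qquad I=(x^{b+e_1},\ldots,x^{b+e_s}).
\]
If $x^a\in\fa^{\ceil{cq}}$, then $a/q\in c\Newt(\fa)$. As $m$ is not good,
$(a/q-m,v_i)\geq1$ for some $i$. For this $i$ we have
$a-q(m+e_i)\in\sigma^\vee$, and therefore
\[
  z^qx^a=x^{q(b+e_i)}\,x^{a-q(m+e_i)}\in I^{[q]}.
\]
Thus $z\in I^{*\fa^c}$, with $d=1$. On the other hand, $x^b$ occurs in $fz$,
and $x^b\notin I$ because no $-e_i$ lies in $\sigma^\vee$. Since $I$ is a
monomial ideal, $fz\notin I$. Hence $f\notin\tau(\fa^c)$.
\end{proof}

\end{document}
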